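\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dy}{\,\mathrm dy}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dw}{\,\mathrm d\omega}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\Tail}{Tail}
\renewcommand{\rho}{\varrho}

\begin{document}

\title[Self-improvement for nonlocal doubly nonlinear systems]{Self-improving properties of nonlocal doubly nonlinear parabolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 35K55, 35R11}

\begin{abstract}
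We prove that weak solutions to doubly nonlinear parabolic systems of fractional $p$-Laplace type with measurable kernels gain both differentiability and integrability, and that very weak solutions near the energy class are weak solutions. The argument rests on an intrinsic time scale that depends on the solution and on its fractional gradient. The result holds for all $p>1$ and $0<s<1$ below the Sobolev exponent, and it fails above that exponent.
\end{abstract}

\maketitle

\section{Introduction}

We are concerned with the regularity of solutions to nonlocal doubly nonlinear equations and systems whose model is
\begin{equation}\label{model}
 \partial_t\big(|u|^{q-1}u\big)+\mathrm{p.v.}\!\int_{\R^n}K(x,y,t)\,
 \frac{|u(x,t)-u(y,t)|^{p-2}\big(u(x,t)-u(y,t)\big)}{|x-y|^{n+sp}}\dy=0
\end{equation}
in $\Omega_T:=\Omega\times(0,T)$. Here $\Omega\subset\R^n$ is open, $0<s<1$, $p>1$ and $q>0$. The symmetric kernel $K$ is only assumed to be measurable and to lie between two positive constants. For $q=1$ this is the parabolic fractional $p$-Laplace equation, for $p=2$ a fractional porous medium or fast diffusion equation, and for $q=p-1$ the nonlocal Trudinger equation.

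Kuusi, Mingione \& Sire \cite{KMS} discovered that solutions to nonlocal elliptic equations with measurable kernels are more differentiable than the energy space suggests. This has no counterpart for differential equations, where only the integrability improves. The phenomenon extends to linear parabolic equations \cite{ABES} and to the stationary fractional $p$-Laplacian \cite{Schikorra,LS}. To our knowledge it has remained open for \eqref{model} whenever $(p,q)\ne(2,1)$. Measurable kernels rule out difference quotients, and the nonlinear test functions used for stationary problems do not fit the time derivative.

The aim of this paper is to settle this question. We show that weak solutions satisfy
\[
 u\in L^{p+\eps}_\loc\big(0,T;W^{s+\eps,p+\eps}_\loc(\Omega)\big)
\]
for some $\eps>0$, provided the values of $u$ outside $\Omega$ are sufficiently integrable and
\begin{equation}\label{range}
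 q+1<p_s^*:=\frac{np}{(n-sp)_+}.
\end{equation}
More generally, throughout a neighborhood of $(s,p)$ the solution has the same fractional Sobolev regularity as a right-hand side in divergence form, with no loss in either exponent. This includes the passage from very weak to weak solutions; see Theorem~\ref{thm:main}. Condition \eqref{range} holds for the Trudinger equation with every $p>1$. It reads $p>\frac{2n}{n+2s}$ for $q=1$, and $q<\frac{n+2s}{(n-2s)_+}$ for $p=2$. If $q+1>p_s^*$, the conclusion is false even for $K\equiv1$; see Theorem~\ref{thm:sharp}. In the borderline case $q+1=p_s^*$ we obtain it only for solutions whose integrability exponent exceeds $q+1$.

Our starting point is an idea of B\"ogelein, Duzaar, Kinnunen \& Scheven \cite{BDKS}. They proved higher integrability for the local Trudinger system by means of an intrinsic geometry that depends on both the solution and its gradient. In our setting, if $|u|\approx\mu$ on a ball of radius $r$ and the fractional gradient has size $\lambda$ there, the corresponding intrinsic time is
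\begin{equation}\label{time}
 \mu^{q-1}\lambda^{2-p}r^{2s}.
\end{equation}
For $s=1$ and $q=p-1$ this equals $(\mu/r\lambda)^{p-2}r^p$, the scaling of \cite{BDKS}. A covering by intrinsic cylinders is ill suited to \eqref{model}, because each ball interacts with larger balls that have different intrinsic times. We therefore use the geometry pointwise in time. We define $\mu$ and $\lambda$ from finitely many local means of $|u|^{q-1}u$. A gluing lemma then shows that $\log\lambda$ varies slowly on the scale \eqref{time}, so that a small power of $\lambda$ is admissible as a weight in the energy estimate. This estimate bounds the energy of $M$ consecutive dyadic scales by terms concentrated at the two ends of that range. Summing over all ranges gains a factor $M$ and closes the argument.

We conclude with some remarks on earlier work. For differential equations, higher integrability goes back to Meyers \& Elcrat \cite{ME} and, in the parabolic case, to Giaquinta \& Struwe \cite{GiSt}. Kinnunen \& Lewis \cite{KL1,KL2} treated weak and very weak solutions of $p$-Laplace type systems. Porous medium equations and systems were treated in \cite{GS,BDKoS}, and doubly nonlinear systems in \cite{BDKS,BDS,MSS}. For nonlocal operators, a Meyers inequality is due to Bass \& Ren \cite{BR}. The results closest to ours are the following.
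\begin{itemize}
\item Auscher, Bortz, Egert \& Saari \cite{ABES} treat linear parabolic equations by interpolation; see Mengesha \& Salgado \cite{MS} for bounded domains.
\item Schikorra \cite{Schikorra} treats the stationary problem with $p\ge2$ by nonlinear commutators. Lee \& Song \cite{LS} recently reached subquadratic growth.
\item Nakamura \cite{Nakamura} proves gradient higher integrability for parabolic equations in which a local operator is present besides the nonlocal one.
\end{itemize}
For $q=1$, higher regularity for constant kernels was obtained in \cite{BLS}, and H\"older continuity for scalar equations with measurable kernels in \cite{Liao}. Besides the geometry of \cite{BDKS}, our proof uses three classical devices. These are the time dependent weighted means of \cite{GiSt}, the convex potential of Alt \& Luckhaus \cite{AL}, and the perturbation of a test function by a small power of the gradient, as in Iwaniec \& Sbordone \cite{IS}.

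\section{Notation and the main results}

\subsection{Notation}
We write $\beta(v):=|v|^{q-1}v$ for $v\in\R^N$ and $h:=|x-y|$ for $x,y\in\R^n$. The fractional gradient of $v\colon\R^n\to\R^N$ and the associated measure are
\[
 D^sv(x,y):=\frac{v(x)-v(y)}{h^s},\qquad \mathrm d\omega:=\frac{\mathrm dx\,\mathrm dy}{h^n}.
\]
The Gagliardo seminorm is thus given by $[v]_{W^{s,p}(U)}^p=\iint_{U\times U}|D^sv|^p\dw$. The mean of $v$ over $U$ is denoted by $(v)_U$. We use cylinders $Q_R:=B_R(x_o)\times I_R$ with $I_R:=(t_o-R^{sp},t_o+R^{sp})$, and we set
\[
 \Tail(v;R):=\bigg[R^{sp}\int_{\R^n\setminus B_R(x_o)}\frac{|v(y)|^{p-1}}{|y-x_o|^{n+sp}}\dy\bigg]^{\frac1{p-1}}.
\]
As usual, $p_s^*=\infty$ if $sp\ge n$.

\subsection{Assumptions and the main results}
Let $\mathbf A\colon\R^n\times\R^n\times(0,T)\times\R^N\to\R^N$ be a Carath\'eodory function with
\begin{equation}\label{growth}
 \mathbf A(x,y,t,\xi)\cdot\xi\ge\nu|\xi|^p,\qquad |\mathbf A(x,y,t,\xi)|\le L|\xi|^{p-1},
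\end{equation}
where $0<\nu\le L$. Let $F\colon\R^n\times\R^n\times(0,T)\to\R^N$ be measurable and antisymmetric in $(x,y)$. For a map $u\colon\R^n\times(0,T)\to\R^N$ we abbreviate
\[
 V:=\mathbf A(x,y,t,D^su)+|F|^{p-2}F .
\]

\begin{definition}
Let $0<s_1<1<p_1$. A map
\[
 u\in L^q_\loc(\Omega_T,\R^N)\cap L^{p_1}_\loc\big(0,T;W^{s_1,p_1}_\loc(\Omega,\R^N)\big),
\]
defined on all of $\R^n\times(0,T)$, is a \emph{solution of class $(s_1,p_1)$} if the following two conditions hold. First, $|V|\min\{h^{1-s},h^{-s}\}$ is $\mathrm d\omega\,\mathrm dt$-integrable over $\{x\in U\text{ or }y\in U\}\times I$ whenever $U\times I\Subset\Omega_T$. Second,
\begin{equation}\label{weak}
 \iint_{\Omega_T}\beta(u)\cdot\partial_t\varphi\dx\dt=\int_0^T\!\!\iint_{\R^n\times\R^n}V\cdot D^s\varphi\dw\dt
\end{equation}
for all $\varphi\in C_0^\infty(\Omega_T,\R^N)$. A \emph{weak solution} is a solution of class $(s,p)$ that belongs to $L^\infty_\loc(0,T;L^{q+1}_\loc(\Omega,\R^N))$.
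\end{definition}

The first condition merely gives a meaning to \eqref{weak}. The model \eqref{model} corresponds to $\mathbf A=\frac12K|\xi|^{p-2}\xi$ and $F=0$. We say that the \emph{data are of class $(s_2,p_2)$} if
\[
 \mathcal D(R):=\fint_{I_R}\Tail(u(t);R)^{p_2}\dt
 +R^{s_2p_2}\fint_{Q_R}\int_{\R^n}\frac{|F|^{p_2}}{h^{n+(s_2-s)p_2}}\dy\dx\dt
\]
is finite for every $Q_R\Subset\Omega_T$. For $F=D^sg$, the second term is controlled by the norm of $g$ in $L^{p_2}(0,T;W^{s_2,p_2}(\R^n))$. Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $0<s<1$, $p>1$ and $q>0$ satisfy \eqref{range}. There is $\eps_o=\eps_o(n,N,s,p,q,\nu,L)>0$ with the following property. Suppose that
\begin{equation}\label{close}
 |s_i-s|+|p_i-p|\le\eps_o\qquad\text{for }i=1,2,
\end{equation}
that $u\in L^\infty_\loc(0,T;L^{q+1}_\loc(\Omega,\R^N))$ is a solution of class $(s_1,p_1)$, and that the data are of class $(s_2,p_2)$. Then
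\[
 u\in L^{p_2}_\loc\big(0,T;W^{s_2,p_2}_\loc(\Omega,\R^N)\big).
\]
\end{theorem}

The choice $(s_1,p_1)=(s,p)$, $s_2>s$, $p_2\ge p$ gives the self-improving property of weak solutions. The choice $s_1<s$, $p_1<p$, $(s_2,p_2)=(s,p)$ shows that very weak solutions are weak solutions. Theorem~\ref{thm:main} follows from a quantitative estimate that is valid in a larger range.

\begin{theorem}\label{thm:quant}
Let $0<q<p_s^*$ and $m>\max\{p,q+1\}$. There are $\eps_o>0$ and $c\ge1$, depending only on $n,N,s,p,q,m,\nu,L$, such that under \eqref{close} every solution of class $(s_1,p_1)$ satisfies
\[
 R^{s_2p_2-n}\fint_{I_R}[u(t)]^{p_2}_{W^{s_2,p_2}(B_R)}\dt
 \le c\bigg[1+\fint_{Q_{2R}}|u|^m\dx\dt+\mathcal D(2R)\bigg]
\]
on every cylinder $Q_{2R}\Subset\Omega_T$.
\end{theorem}

For $q\le1$ this covers all $p>1$. The number $\eps_o$ that we obtain tends to zero as $s\uparrow1$. Our last result shows that the exponent in \eqref{range} cannot be increased.

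\begin{theorem}\label{thm:sharp}
Let $q+1>p_s^*$, $N=1$, $\mathbf A=|\xi|^{p-2}\xi$, $F=0$, $\Omega=(-1,2)^n$ and $T=1$. There is a weak solution $u\in L^\infty(0,1;W^{s,p}(\R^n)\cap L^{q+1}(\R^n))$, vanishing outside $\Omega$, such that
\[
 u(t)\notin W^{s',p}\big((0,1)^n\big)\qquad\text{for all }t\in(0,1)\text{ and all }s'\in(s,1).
\]
\end{theorem}

In the proof of Theorem~\ref{thm:quant}, the condition $q<p_s^*$ is needed only for Lemma~\ref{lem:poin}, and the condition $m>q+1$ only for Lemma~\ref{lem:cutoff}.

\section{Auxiliary material}

Up to the end of Section~\ref{sec:quant} we work under the hypotheses of Theorem~\ref{thm:quant}. The letter $c$ denotes constants that depend only on $n,N,s,p,q,m,\nu,L$, and $X\approx Y$ means $c^{-1}Y\le X\le cY$.

\subsection{Elementary inequalities}
We begin with the iteration lemma \cite[Lemma 6.1]{Giusti}.

\begin{lemma}\label{lem:iter}
Let $A,\kappa>0$, and let $\mathcal M\colon[1,\frac32]\to[0,\infty)$ be bounded with $\mathcal M(R_1)\le\frac12\mathcal M(R_2)+A(R_2-R_1)^{-\kappa}$ for all $R_1<R_2$. Then $\mathcal M(1)\le c(\kappa)A$.
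\end{lemma}

The convex function $H(b):=\frac q{q+1}|b|^{(q+1)/q}$ is of class $C^1$, and $DH=\beta^{-1}$. For $v,e\in\R^N$ we put
\begin{align*}
 \mathfrak b[v,e]&:=H(\beta(v))-H(\beta(e))-e\cdot(\beta(v)-\beta(e))\\
 &\phantom{:}=\tfrac q{q+1}|v|^{q+1}+\tfrac1{q+1}|e|^{q+1}-\beta(v)\cdot e .
\end{align*}
Since $|v|+|e|\approx|e|+|v-e|$, the next lemma is contained in \cite[Lemmas 3.2 and 3.4]{BDKS}.

\begin{lemma}\label{lem:alg}
For all $v,e\in\R^N$ we have
\begin{gather*}
 |\beta(v)-\beta(e)|\approx(|e|+|v-e|)^{q-1}|v-e|,\\
 \mathfrak b[v,e]\approx\big||v|^{\frac{q-1}2}v-|e|^{\frac{q-1}2}e\big|^2\approx(|e|+|v-e|)^{q-1}|v-e|^2 .
\end{gather*}
\end{lemma}

The following estimate for nonlinear means is a variant of \cite[Lemma 3.5]{BDKS}. We write $\bar q:=\max\{q,1\}$.

\begin{lemma}\label{lem:mean}
Let $\mathfrak m$ be a probability measure, $v\in L^{\bar q}(\mathfrak m,\R^N)$, and $\beta(a)=\int\beta(v)\,\mathrm d\mathfrak m$. Then $|a-e|\le c\|v-e\|_{L^{\bar q}(\mathfrak m)}$ for every $e\in\R^N$.
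\end{lemma}

\begin{proof}
Let $O:=\|v-e\|_{L^{\bar q}(\mathfrak m)}$, which we may assume to be positive, and let $g(\tau):=(|e|+\tau)^{q-1}\tau$. For $\kappa\ge1$ we have $\kappa^{\min\{q,1\}}g(\tau)\le g(\kappa\tau)\le\kappa^{\bar q}g(\tau)$. The upper bound gives $g(|v-e|)\le g(O)(1+|v-e|^{\bar q}/O^{\bar q})$. By Lemma~\ref{lem:alg},
\[
 g(|a-e|)\le c\int|\beta(v)-\beta(e)|\,\mathrm d\mathfrak m\le c\,g(O).
\]
The lower bound now yields $|a-e|\le cO$.
\end{proof}

The fractional Sobolev--Poincar\'e inequality follows from \cite[Theorem 6.7]{DPV}, Jensen's inequality and scaling.

\begin{lemma}\label{lem:sob}
Let $0<\sigma<1$ and $1\le p_o<n/\sigma$. For every cube $P\subset\R^n$,
\[
 \|v-(v)_P\|_{L^{np_o/(n-\sigma p_o)}(P)}\le c(n,N,\sigma,p_o)\,[v]_{W^{\sigma,p_o}(P)}.
\]
\end{lemma}

\subsection{Slowly varying weights}
Since $\bar q<p_s^*$, we can fix $\sigma\in(0,s)$ and $p_o\in(1,p)$ with $\sigma p_o<n$ and $\bar q\le\frac{np_o}{n-\sigma p_o}$. We set
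\[
 \gamma:=\tfrac12\min\{1,(s-\sigma)p_o\},\qquad \gamma_1:=\min\big\{\tfrac12,\tfrac{m-q-1}{q+1}\big\}.
\]
The proof involves three further parameters, which are chosen in the following order: an integer $M\ge1$, a number $\Theta\ge2^M$, and a number $\eps$ with
\begin{equation}\label{eps}
 0<\eps\le\min\big\{\tfrac{1-s}2,\tfrac{p-1}2,\,p-p_o,\,m-p,\,\gamma,\tfrac{s\gamma_1}4,\,\Theta^{-2}\big\}.
\end{equation}
In particular, $2^{M\eps}\le\Theta^\eps\le2$. Constants $c$ are independent of these parameters. Constants $\Gamma\ge1$ may depend in addition on $M$, and constants $C$ on $M$ and $\Theta$.

We put $\eps_o:=\eps/(p+1)$, so that \eqref{close} implies $|p_i-p|\le\eps$ and $|s_i-s|p_i\le\eps$. For a truncation parameter $\Lambda\ge1$, on which no constant will depend, we define
\[
 \Phi(r,\lambda):=\min\big\{r^{-(s_2-s)p_2}\lambda^{p_2},\,\Lambda r^{-(s_1-s)p_1}\lambda^{p_1}\big\},
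 \qquad w(r,\lambda):=\frac{\Phi(r,\lambda)}{\lambda^p}.
\]
For all positive $r,r',\lambda,\lambda'$ we have
\begin{equation}\label{slow}
 w(r,\lambda)\le\Big[\max\big\{\tfrac r{r'},\tfrac{r'}r\big\}\max\big\{\tfrac\lambda{\lambda'},\tfrac{\lambda'}\lambda\big\}\Big]^\eps w(r',\lambda').
\end{equation}
The functions $\lambda w$, $\lambda^{p-1}w$ and $\lambda^{-p_o}\Phi$ are non-decreasing in $\lambda$, and $\Phi(r,\kappa\lambda)\le\kappa^{p+1}\Phi(r,\lambda)$ for $\kappa\ge1$. We use these properties without further mention. They give the following substitute for Jensen's inequality.

\begin{lemma}\label{lem:jensen}
Let $\mathfrak m$ be a measure of total mass at most $c_o$, where $c_o\ge1$, and let $g\ge0$ be measurable. Then
\[
 \Phi\big(r,\|g\|_{L^{p_o}(\mathfrak m)}\big)\le c(c_o,p)\int\Phi(r,g)\,\mathrm d\mathfrak m .
\]
\end{lemma}

\begin{proof}
By truncation we may assume $0<X:=\|g\|_{L^{p_o}(\mathfrak m)}<\infty$. Let $X_o:=(2c_o)^{-1/p_o}X$. The set $\{g>X_o\}$ carries at least half of $\int g^{p_o}\,\mathrm d\mathfrak m$, and on this set $\Phi(r,g)\ge\Phi(r,X_o)(g/X_o)^{p_o}$. Hence $\int\Phi(r,g)\,\mathrm d\mathfrak m\ge c_o\Phi(r,X_o)$, which implies the claim.
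\end{proof}

The next lemma is the only place where coercivity is used. Here and below, the product of $w(r,\lambda)$ with a quantity that vanishes together with $\lambda$ is understood to be zero if $\lambda=0$.

\begin{lemma}\label{lem:pointwise}
Let $V,\xi,\zeta\in\R^N$, $f,\lambda\ge0$, $\chi\in[0,1]$, $\theta\in(0,2]$ and $G\ge\max\{|\xi|,f,\lambda/\Theta\}$. Assume that
\begin{gather*}
 V\cdot\xi\ge\nu|\xi|^p-f^{p-1}|\xi|,\qquad |V|\le L|\xi|^{p-1}+f^{p-1},\\
 |\zeta-\chi\xi|\le\theta G,\qquad |\zeta|\le\theta\Theta\lambda .
\end{gather*}
Then, for every $r>0$,
\[
 \tfrac\nu{16}\chi^2\Phi(r,|\xi|)\le w(r,\lambda)V\cdot\zeta+c\,\theta\,\Phi(r,G)
 +c\,\mathbf 1_{\{\chi>0\}}\big[\Phi(r,f)+\Phi(r,\tfrac\lambda\Theta)\big].
\]
\end{lemma}

\begin{proof}
We omit the argument $r$ and first note that
\begin{equation}\label{basic}
 w(\lambda)\min\{X,\Theta\lambda\}\le2w(X)X\qquad\text{for all }X\ge\lambda/\Theta .
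\end{equation}
For $X\le\Theta\lambda$ this follows from \eqref{slow}. For larger $X$ it follows from the case $X=\Theta\lambda$ by monotonicity. Let $\kappa:=4(L+1)/\nu\ge4$.

Assume first that $\chi|\xi|\le\kappa\theta G$, which is always so if $\lambda=0$. Then $|\zeta|\le c\,\theta\min\{G,\Theta\lambda\}$ and $|V|\le cG^{p-1}$, so \eqref{basic} gives $w(\lambda)|V||\zeta|\le c\,\theta\,\Phi(G)$. Moreover,
\[
 \chi^2\Phi(|\xi|)\le\chi|\xi|\,w(G)G^{p-1}\le\kappa\theta\,\Phi(G),
\]
and the claim follows.

Now assume $\chi|\xi|>\kappa\theta G$. Then $\chi>0$ and $\frac12\chi|\xi|\le|\zeta|\le2\chi|\xi|$. Put $X:=\max\{f,\lambda/\Theta\}$ and $\kappa_1:=\max\{1,(4/\nu)^{1/(p-1)}\}$. If $|\xi|\le\kappa_1X$, then $|\zeta|\le c\min\{X,\Theta\lambda\}$ and $|V|\le cX^{p-1}$. By \eqref{basic}, both $w(\lambda)|V||\zeta|$ and $\Phi(|\xi|)$ are at most $c\,\Phi(X)$, which suffices. If $|\xi|>\kappa_1X$, then
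\[
 V\cdot\zeta\ge\chi V\cdot\xi-\theta G|V|\ge\Big(\frac{3\nu}4-\frac{L+1}\kappa\Big)\chi|\xi|^p=\frac\nu2\chi|\xi|^p .
\]
In this case $\lambda/\Theta\le|\xi|\le4\Theta\lambda/\chi$, and \eqref{slow} yields $w(|\xi|)\le8\chi^{-1}w(\lambda)$. Therefore $w(\lambda)V\cdot\zeta\ge\frac\nu{16}\chi^2\Phi(|\xi|)$.
\end{proof}

\section{Intrinsic geometry and a gluing lemma}

The map $u(x_o+Rx,t_o+R^{sp}t)$ solves a system with the same constants $\nu,L$ and with the rescaled datum $R^sF$. From now on we therefore assume that $R=1$ and $(x_o,t_o)=(0,0)$. We may also assume that
\[
 \mathcal N:=1+\fint_{Q_2}|u|^m\dx\dt+\mathcal D(2)<\infty .
\]
All cubes considered below are contained in $B_2$, and all times lie in $I_2$.

\subsection{Nonlinear means}
Let $r_k:=2^{-k}$. For a node $z\in r_k\Z^n$ we consider the hat function
\[
 \phi_{k,z}(x):=\prod_{l=1}^n\Big(1-\frac{|x_l-z_l|}{r_k}\Big)_+ ,
\]
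which is supported in $P_{k,z}:=z+[-r_k,r_k]^n$. It has integral $r_k^n$ and Lipschitz constant at most $\sqrt n/r_k$. For fixed $k$ these functions form a partition of unity, and at most $2^n$ of them are non-zero at any point. We define
\[
 b_{k,z}(t):=r_k^{-n}\int\phi_{k,z}\,\beta(u(t))\dx,\qquad a_{k,z}:=\beta^{-1}(b_{k,z}),
\]
and measure the distance of $u$ from these means by
\[
 \Delta_k(x,t):=r_k^{-s}\max\big\{|u(x,t)-a_{k,z}(t)|:\ z\in r_k\Z^n,\ |x-z|_\infty\le2r_k\big\}.
\]
By approximation, \eqref{weak} extends to Lipschitz test functions with compact support. Hence $b_{k,z}$ has an absolutely continuous representative, which we always use, and
\begin{equation}\label{ode}
 r_k^n\,b_{k,z}'=-\iint V\,D^s\phi_{k,z}\dw\qquad\text{a.e.\ in }I_2 .
\end{equation}

\subsection{Blocks and their intrinsic parameters}
A \emph{block} is a pair $(k,z)$ with $k\ge0$ and $z\in r_k\Z^n$. When a block is fixed, we write
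\[
 r:=r_k,\qquad \rho:=r_{k+M},\qquad \Delta:=\Delta_k+\Delta_{k+M},
\]
and we denote $\phi_{k,z},P_{k,z},a_{k,z},b_{k,z}$ by $\phi,P,a,b$. The index $j$ runs over the nodes $z_j\in\rho\Z^n$ with $\phi(z_j)>0$, and $\phi_j,P_j,a_j,b_j$ are the objects associated with $(k+M,z_j)$. Then $P_j\subset P$. Since $\phi$ is multilinear on each cell of the finer grid,
\begin{equation}\label{refine}
 \phi=\sum_j\phi(z_j)\phi_j,\qquad b=\sum_j\pi_jb_j,\qquad\text{where }\pi_j:=2^{-nM}\phi(z_j).
\end{equation}
Note that $\sum_j\pi_j=1$ and $\pi_j\ge2^{-2nM}$. We put
\[
 J:=\sum_j\pi_jH(b_j)-H(b)=\sum_j\pi_j\,\mathfrak b[a_j,a]\ge0,
\]
and define the \emph{intrinsic parameters} $\mu(t),\lambda(t)\ge0$ of the block by
\begin{equation}\label{intrinsic}
 \mu^{q+1}=|a|^{q+1}+J,\qquad J=\mu^{q-1}r^{2s}\lambda^2,
\end{equation}
with $\lambda=0$ if $J=0$. Thus $J/\lambda^p$ is precisely the intrinsic time \eqref{time}. The next lemma confirms that $\mu$ and $\lambda$ measure the solution and its fractional gradient.

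\begin{lemma}\label{lem:param}
We have $r^s\lambda\le\mu$ and
\begin{equation}\label{osc}
 \Gamma^{-1}\lambda\le r^{-s}\max_j|a_j-a|\le\Gamma\lambda .
\end{equation}
Moreover, for a.e.\ $t$,
\begin{equation}\label{lambda-mu}
 r^n\Phi(r,\lambda)\le\Gamma\int_P\Phi(r,\Delta)\dx,\qquad r^n\mu^m\le c\int_P|u|^m\dx .
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from $J\le\mu^{q+1}$. Let $O:=\max_j|a_j-a|$. By Lemma~\ref{lem:alg} and the lower bound for $\pi_j$, the number $J$ is comparable to $(|a|+O)^{q-1}O^2$, up to a factor $\Gamma$. Hence $\mu$ is comparable to $|a|+O$, and $r^{2s}\lambda^2=J\mu^{1-q}$ is comparable to $O^2$. This is \eqref{osc}.

If $j$ realizes the maximum, then $O\le|u(x)-a_j|+|u(x)-a|\le r^s\Delta(x)$ for $x\in P_j$. Thus $\lambda\le\Gamma\Delta$ on a subset of $P$ of measure $(2\rho)^n$, which gives \eqref{lambda-mu}$_1$. Finally, Jensen's inequality and \eqref{refine} yield
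\[
 \mu^{q+1}\le c\sum_j\pi_jH(b_j)\le c\,r^{-n}\int\phi\,|u|^{q+1}\dx,
\]
and \eqref{lambda-mu}$_2$ follows from H\"older's inequality.
\end{proof}

The test function associated with the block is
\[
 \psi:=\sum_j\phi(z_j)\,\phi_j\,(a_j-a).
\]
Its fractional gradient vanishes outside $E:=\{(x,y):x\in P\text{ or }y\in P\}$. It approximates $\phi\,D^su$ at distances between $\rho$ and $r$. To state this, we let $\vartheta(\tau):=\min\{\tau^{1-s},\tau^{-s}\}$ and
\[
 \theta:=\vartheta(h/r)+\vartheta(h/\rho),\qquad \chi:=\phi(x)\mathbf 1_{\{\rho<h\le r\}}.
\]
We have $0<\theta\le2$ and
\begin{equation}\label{mass}
 \int_{\R^n}\theta\,\frac{\mathrm dy}{h^n}\le c,\qquad \iint_E\theta\dw\le c\,r^n,\qquad \omega(\{\chi>0\})\le cMr^n .
\end{equation}

\begin{lemma}\label{lem:test}
On $E$ we have
\begin{equation}\label{crude}
 \sum_j|D^s\phi_j|\le\Gamma r^{-s}\theta,\qquad |D^s\psi|\le\Gamma\theta\lambda .
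\end{equation}
Wherever $\Delta(x)$ and $\Delta(y)$ are defined, we also have
\begin{equation}\label{fine}
 |D^s\psi-\chi D^su|\le c_1\theta\,\big[\Delta(x)+\Delta(y)\big],\qquad c_1=c_1(n).
\end{equation}
\end{lemma}

\begin{proof}
At most $2^{n+1}$ of the numbers $D^s\phi_j(x,y)$ are non-zero, and each is bounded by $\sqrt n\,\rho^{-s}\vartheta(h/\rho)$. Together with \eqref{osc}, this proves \eqref{crude}.

By \eqref{refine}, for every $e\in\R^N$,
\begin{equation}\label{psi-e}
 \psi=\phi\,(e-a)+\sum_j\phi(z_j)\,\phi_j\,(a_j-e).
\end{equation}
Evaluating at $x$ with $e=u(x)$, we find
\begin{equation}\label{psi-u}
 |\psi(x)-\phi(x)(u(x)-a)|\le\rho^s\Delta_{k+M}(x),\qquad |\phi(x)(u(x)-a)|\le r^s\Delta_k(x),
\end{equation}
and likewise at $y$. This proves \eqref{fine} for $h>r$.

If $h\le r$, both $x$ and $y$ lie in $z+[-2r,2r]^n$. Consequently,
\[
 \big|D^s[\phi\,(u-a)]-\phi(x)D^su\big|=|D^s\phi|\,|u(y)-a|\le\sqrt n\,(h/r)^{1-s}\Delta_k(y).
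\]
Combined with \eqref{psi-u}$_1$, this proves \eqref{fine} for $\rho<h\le r$.

Finally, let $h\le\rho$. Then $D^s\phi_j(x,y)\ne0$ implies $|x-z_j|_\infty\le2\rho$. Using \eqref{psi-e} at both points with the same vector $e=u(x)$, we obtain
\[
 |D^s\psi|\le\sqrt n\,(h/r)^{1-s}\Delta_k(x)+2^{n+1}\sqrt n\,(h/\rho)^{1-s}\Delta_{k+M}(x).\qedhere
\]
\end{proof}

We can now prove the gluing lemma. If the flux $V$ has its expected size $\lambda^{p-1}$, inequality \eqref{glue} says that $\log\lambda$ changes at a rate no larger than a multiple of the reciprocal of the intrinsic time.

\begin{lemma}\label{lem:glue}
On the open set $\{t:J(t)>0\}$ the function $\lambda$ is locally absolutely continuous, and
\begin{equation}\label{glue}
 r^nJ\,\frac{|\lambda'|}\lambda\le\Gamma\lambda\iint_E\theta|V|\dw .
\end{equation}
With $w=w(r,\lambda(t))$, the product $wJ$ is absolutely continuous on $I_2$ and satisfies
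\begin{equation}\label{wJ}
 r^n(wJ)'\le-w\iint_EV\cdot D^s\psi\dw+\eps\Gamma w\lambda\iint_E\theta|V|\dw .
\end{equation}
\end{lemma}

\begin{proof}
Since $H$ is of class $C^1$, the function $J$ is absolutely continuous, and $J'=\sum_j\pi_j(a_j-a)\cdot b_j'$. As $r^n\pi_j=\rho^n\phi(z_j)$, we infer from \eqref{ode} and \eqref{crude}$_1$ that
\begin{equation}\label{J-prime}
 r^nJ'=-\iint_EV\cdot D^s\psi\dw,\qquad
 S:=\sum_j\pi_j|b_j'|\le\Gamma r^{-n-s}\iint_E\theta|V|\dw .
\end{equation}
Moreover, $|b'|\le S$, and $|J'|\le\Gamma r^s\lambda S$ by \eqref{osc}. On $\{J>0\}$, definition \eqref{intrinsic} reads
\[
 2\log(r^s\lambda)=\log J+\tfrac{1-q}{1+q}\log\big(\tfrac{q+1}qH(b)+J\big).
\]
We differentiate and use $|DH(b)|=|a|\le\mu$ and $J\mu^{-q}=(r^s\lambda)^2/\mu\le r^s\lambda$. This gives
\[
 J\frac{|\lambda'|}\lambda\le c|J'|+cJ\mu^{-q}|b'|\le\Gamma r^s\lambda S,
\]
and \eqref{glue} follows. Since $|w'|\le\eps w|\lambda'|/\lambda$ by \eqref{slow}, we obtain \eqref{wJ} on $\{J>0\}$.

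It remains to consider the zeros of $J$. By \eqref{osc}, the product $w\lambda$ is bounded and tends to zero as $t$ approaches such a zero. Since $wJ\le w\lambda\,r^s\mu^q$, the function $wJ$ is continuous. On $\{J>0\}$ its derivative is bounded in modulus by $\Gamma w\lambda\iint_E\theta|V|\dw$, which is integrable in time. Therefore $wJ$ is absolutely continuous. On $\{J=0\}$ both sides of \eqref{wJ} vanish almost everywhere.
\end{proof}

Let $\Gamma$ be the largest of the constants in Lemmas~\ref{lem:param}--\ref{lem:glue}. It does not depend on $\Theta$ or $\eps$, so we may now fix
\[
 \Theta:=\max\{2^M,M\Gamma\}.
\]
Then $\eps\Gamma\le\Theta^{-1}$ by \eqref{eps}. Since $\Phi(r,\lambda/\Theta)\le\Theta^{-1}\Phi(r,\lambda)$, inequality \eqref{lambda-mu}$_1$ implies
\begin{equation}\label{small}
 Mr^n\Phi(r,\tfrac\lambda\Theta)\le\int_P\Phi(r,\Delta)\dx .
\end{equation}

\section{A Sobolev--Poincar\'e type inequality}

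The equation controls means of $\beta(u)$, whereas the energy involves differences of $u$. The following lemma shows that the nonlinear means nevertheless approximate $u$ at the right rate, simultaneously on all scales. It is a statement on a fixed time slice.

\begin{lemma}\label{lem:poin}
Let $R'+5\sqrt n\,r_{k_o}\le R''\le2$. Then, for a.e.\ $t$,
\[
 \sum_{k\ge k_o}\int_{B_{R'}}\Phi(r_k,\Delta_k)\dx\le c\iint_{B_{R''}\times B_{R''}}\Phi(h,|D^su|)\dw .
\]
\end{lemma}

\begin{proof}
Let $k\ge k_o$ and $r=r_k$, and consider a cube $P=P_{k,z}$ that meets $B_{R'}$. The enlarged cube $\widehat P:=z+[-4r,4r]^n$ lies in $B_{R''}$. It contains every cube $P_{k,z'}$ that enters the definition of $\Delta_k(x)$ for some $x\in P$. Lemma~\ref{lem:mean} with $e=(u)_{\widehat P}$ therefore yields, for $x\in P$,
\[
 \Delta_k(x)\le r^{-s}|u(x)-(u)_{\widehat P}|+c\,r^{-s}\bigg[\fint_{\widehat P}|u-(u)_{\widehat P}|^{\bar q}\dy\bigg]^{\frac1{\bar q}}=:\mathrm I(x)+\mathrm{II}.
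\]
We estimate $\mathrm I$ by H\"older's inequality, and $\mathrm{II}$ by H\"older's inequality and Lemma~\ref{lem:sob}. Since $h\le8\sqrt n\,r$ on $\widehat P\times\widehat P$, the definition of $\gamma$ gives
\begin{align*}
 \mathrm I(x)^{p_o}&\le c\int_{\widehat P}|D^su(x,y)|^{p_o}\Big(\frac hr\Big)^{2\gamma}\frac{\mathrm dy}{h^n},\\
 \mathrm{II}^{p_o}&\le c\,r^{-n}\iint_{\widehat P\times\widehat P}|D^su|^{p_o}\Big(\frac hr\Big)^{2\gamma}\dw .
\end{align*}
In both lines, $|D^su|^{p_o}$ is integrated against a measure of mass at most $c$. We apply Lemma~\ref{lem:jensen}, integrate over $x\in P$, and use \eqref{slow} with $\eps\le\gamma$. The result is
\[
 \int_P\Phi(r,\Delta_k)\dx\le c\iint_{\widehat P\times\widehat P}\Phi(h,|D^su|)\Big(\frac hr\Big)^{\gamma}\dw .
\]
For fixed $k$ the cubes $\widehat P$ have bounded overlap. Moreover, the sum of $(h/r_k)^\gamma$ over all $k$ with $h\le8\sqrt n\,r_k$ is at most $c$. Summation over $z$ and $k$ completes the proof.
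\end{proof}

\section{Energy bounds}

We now derive the weighted energy estimate for a single block. Let $1\le R_1<R_2\le\frac32$ and $\delta:=R_2-R_1$. We choose $k_o$ such that $r_o:=r_{k_o}$ satisfies
\[
 \frac\delta{20\sqrt n}<r_o\le\frac\delta{10\sqrt n}.
\]
A block $(k,z)$ is called \emph{admissible} if $k\ge k_o$ and $|z|<R_1+\sqrt n\,r_o$. For such a block we have
\[
 E':=E\cap\{h\le r_o\}\subset B'\times B',\qquad\text{where }B':=B_{R_1+3\sqrt n\,r_o}.
\]
Lemma~\ref{lem:poin} applies to the pair of balls $B'\subset B_{R_2}$. The long range interactions are collected in the function $\mathcal T$ given by
\[
 \mathcal T(x,t)^{p-1}:=\int_{\{h>r_o\}}\big[L|D^su|^{p-1}+|F|^{p-1}\big]\frac{\mathrm dy}{h^{n+s}}.
\]
For $x\in B_{3/2}$, the contribution of $u$ to this integral is at most
\[
 c\,r_o^{-n-sp}\bigg[|u(x,t)|^{p-1}+\int_{B_2}|u(t)|^{p-1}\dy+\Tail(u(t);2)^{p-1}\bigg].
\]
Since $|s_2-s|(p-1)\le s/2$, H\"older's inequality bounds the contribution of $F$ by
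\[
 c\,r_o^{-2s}\bigg[\int_{\R^n}\frac{|F|^{p_2}}{h^{n+(s_2-s)p_2}}\dy\bigg]^{\frac{p-1}{p_2}}.
\]
In view of $p-1<p_2\le m$, we conclude that
\begin{equation}\label{tail}
 \iint_{Q_{3/2}}\mathcal T^{p_2}\dx\dt\le c\,\delta^{-\kappa}\mathcal N,\qquad\kappa=\kappa(n,p).
\end{equation}

\begin{proposition}\label{prop:energy}
For every admissible block and a.e.\ $t\in I_2$,
\begin{align*}
 r^n(wJ)'&+\frac\nu{16}\iint\chi^2\,\Phi(r,|D^su|)\dw\\
 &\le c\iint_{E'}\theta\,\big[\Phi(r,\Delta(x))+\Phi(r,\Delta(y))+\Phi(r,|D^su|)+\Phi(r,|F|)\big]\dw\\
 &\quad+c\iint_{\{\chi>0\}}\Phi(r,|F|)\dw+c\int_P\Phi(r,\Delta)\dx+Cr^{\frac s2}\int_P\mathcal T^{p_2}\dx .
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{wJ} and $\eps\Gamma\le\Theta^{-1}$,
\begin{equation}\label{start}
 r^n(wJ)'\le\iint_E\Big[-wV\cdot D^s\psi+\theta\,w\frac\lambda\Theta|V|\Big]\dw .
\end{equation}
On $E'$, which contains $\{\chi>0\}$, we apply Lemma~\ref{lem:pointwise} with $\xi=D^su$, $\zeta=D^s\psi$, $f=|F|$ and
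\[
 G:=c_1\big[\Delta(x)+\Delta(y)\big]+|D^su|+|F|+\lambda/\Theta .
\]
Its hypotheses hold by \eqref{growth}, Lemma~\ref{lem:test} and $\Gamma\le\Theta$. In addition, \eqref{basic} with $X=G$ gives $w\frac\lambda\Theta|V|\le c\,\Phi(r,G)$. On $E'$ the integrand in \eqref{start} is thus at most
\[
 -\tfrac\nu{16}\chi^2\Phi(r,|D^su|)+c\,\theta\,\Phi(r,G)+c\,\mathbf 1_{\{\chi>0\}}\big[\Phi(r,|F|)+\Phi(r,\tfrac\lambda\Theta)\big].
\]
We split $\Phi(r,G)$ according to the summands of $G$. By \eqref{mass} and \eqref{small}, the terms containing $\lambda/\Theta$ contribute at most $c\int_P\Phi(r,\Delta)\dx$.

On $E\setminus E'$ we have $\theta\le2(r/h)^s$ and $|D^s\psi|\le\Theta\theta\lambda$. Since $|D^su|$ and $|F|$ are symmetric in $(x,y)$, this set contributes at most
\[
 8\Theta r^sw\lambda\int_P\mathcal T^{p-1}\dx\le\int_Pw(r,\tfrac\lambda\Theta)\tfrac\lambda\Theta\,Y^{p-1}\dx,
 \qquad Y^{p-1}:=16\Theta^2r^s\mathcal T^{p-1}.
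\]
Distinguishing the cases $Y\le\lambda/\Theta$ and $Y>\lambda/\Theta$, we see that the last integrand is at most $\Phi(r,\frac\lambda\Theta)+\Phi(r,Y)$. The first summand is again controlled by \eqref{small}. For the second we use
\[
 \Phi(r,Y)\le r^{-\eps}Y^{p_2}\le Cr^{\frac s2}\mathcal T^{p_2}.\qedhere
\]
\end{proof}

Localizing Proposition~\ref{prop:energy} in time produces the term $\delta^{-1}r^nwJ$. It is negligible if the intrinsic time of the block is much shorter than $\delta$. Otherwise the oscillation of $u$ is small, and the term is of lower order.

\begin{lemma}\label{lem:cutoff}
For every admissible block and a.e.\ $t\in I_2$,
\[
 \delta^{-1}r^nwJ\le2\int_P\Phi(r,\Delta)\dx+C\delta^{-2}r^{\frac{s\gamma_1}2}\int_P\big(1+|u|^m\big)\dx .
\]
\end{lemma}

\begin{proof}
If $J\le\delta(\lambda/\Theta)^p$, then $\delta^{-1}wJ\le2\Phi(r,\lambda/\Theta)$, and \eqref{small} applies. In the opposite case, the number $\ell:=r^s\lambda$ satisfies
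\[
 \ell\le\mu\qquad\text{and}\qquad \ell^p\le\Theta^p\delta^{-1}r^{sp}\mu^{q+1}.
\]
By the definition of $\Phi$ we have $w\le r^{-2\eps}\ell^{p_2-p}$. Hence $wJ\le r^{-2\eps}\mu^{q-1}\ell^{2+p_2-p}$. We estimate a factor $\ell^{\gamma_1}$ by the second bound for $\ell$ and the remaining power by the first. This gives
\[
 wJ\le C\delta^{-1}r^{s\gamma_1-2\eps}\mu^{m_1},\qquad m_1:=q+1+p_2-p-\gamma_1+\tfrac{\gamma_1(q+1)}p .
\]
The choice of $\gamma_1$ and \eqref{eps} ensure $0<m_1\le m$ and $s\gamma_1-2\eps\ge s\gamma_1/2$. We conclude with $\mu^{m_1}\le1+\mu^m$ and \eqref{lambda-mu}$_2$.
\end{proof}

\section{Self-improvement: Proof of Theorems \ref{thm:main} and \ref{thm:quant}}

\subsection{Summation over the blocks}
For $R\in[1,\frac32]$ we let
\[
 \mathcal M(R):=\int_{I_R}\iint_{B_R\times B_R}\Phi(h,|D^su|)\dw\dt .
\]
This quantity is finite, because it is at most $\Lambda\int_{I_2}[u(t)]^{p_1}_{W^{s_1,p_1}(B_2)}\dt$. With $R_1,R_2,\delta$ as before, we choose $\eta\in C_0^1(I_{R_2},[0,1])$ with $\eta=1$ on $I_{R_1}$ and $|\eta'|\le c/\delta$. We multiply the inequality of Proposition~\ref{prop:energy} by $\eta$ and integrate by parts in time. The resulting term $r^n\int|\eta'|wJ\dt$ is estimated by Lemma~\ref{lem:cutoff}. All remaining terms are non-negative, and we sum them over the admissible blocks.

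Consider the left-hand side. For $x\in B_{R_1}$ and $k\ge k_o$, every block with $\phi_{k,z}(x)>0$ is admissible, and $\sum_z\phi_{k,z}(x)^2\ge2^{-n}$. If $h\le2^{-M}r_o$, there are exactly $M$ indices $k\ge k_o$ with $r_{k+M}<h\le r_k$. For each of them, $\Phi(r_k,\cdot)\ge\frac12\Phi(h,\cdot)$ by \eqref{slow}. The sum of the left-hand sides is therefore at least
\begin{equation}\label{left}
 \frac Mc\int_{I_{R_1}}\iint_{(B_{R_1}\times B_{R_1})\cap\{h\le2^{-M}r_o\}}\Phi(h,|D^su|)\dw\dt .
\end{equation}

We turn to the right-hand side. For fixed $k$, the cubes $P$ and the sets $E$ have overlap bounded in terms of $n$. By \eqref{mass}$_1$, the terms containing $\Delta$ add up to at most
\[
 c\int_{I_{R_2}}\sum_{k\ge k_o}\int_{B'}\big[\Phi(r_k,\Delta_k)+\Phi(r_{k+M},\Delta_{k+M})\big]\dx\dt\le c\,\mathcal M(R_2).
\]
Here we used $\Phi(r_k,\cdot)\le2\Phi(r_{k+M},\cdot)$ and Lemma~\ref{lem:poin}. Next, since $2^{M\eps}\le2$ and $\eps\le\frac12\min\{s,1-s\}$, we have for every $h>0$
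\[
 \sum_{k}\big[\vartheta(h/r_k)+\vartheta(h/r_{k+M})\big]\max\Big\{\frac h{r_k},\frac{r_k}h\Big\}^\eps\le c .
\]
By \eqref{slow}, the terms $\theta\,\Phi(r,|D^su|)$ thus add up to at most $c\,\mathcal M(R_2)$. In the same way, the terms $\theta\,\Phi(r,|F|)$ add up to at most $c\,\mathcal N$. The integrals over $\{\chi>0\}$ contribute at most $cM\mathcal N$. The remaining terms carry a positive power of $r_k$, and by \eqref{tail} their sum is at most $C\delta^{-\kappa}\mathcal N$, after increasing $\kappa$ if necessary.

Altogether, \eqref{left} is bounded by $c\,\mathcal M(R_2)+C\delta^{-\kappa}\mathcal N$. The part of $\mathcal M(R_1)$ with $h>2^{-M}r_o$ is at most $C\delta^{-p_2}\iint_{Q_2}|u|^{p_2}\dx\dt$. We arrive at
\begin{equation}\label{final}
 \mathcal M(R_1)\le\frac{c_*}M\,\mathcal M(R_2)+\frac{C\,\mathcal N}{(R_2-R_1)^\kappa},
\end{equation}
where $\kappa=\kappa(n,p)$ and $c_*$ does not depend on $M$, $\Theta$, $\eps$ or $\Lambda$.

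\subsection{Proof of Theorem \ref{thm:quant}}\label{sec:quant}
We fix an integer $M\ge2c_*$. This determines $\Theta$, and then $\eps$ and $\eps_o$ through \eqref{eps}, all in terms of $n,N,s,p,q,m,\nu,L$. Lemma~\ref{lem:iter} and \eqref{final} give $\mathcal M(1)\le C\mathcal N$, uniformly in $\Lambda$. As $\Lambda\to\infty$,
\[
 \Phi(h,|D^su|)\uparrow h^{-s_2p_2}|u(x,t)-u(y,t)|^{p_2}.
\]
Monotone convergence yields $\int_{I_1}[u(t)]^{p_2}_{W^{s_2,p_2}(B_1)}\dt\le C\mathcal N$. Scaling back proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:main}}
By \eqref{range}, we can choose first $\bar s\in(0,s)$ and then $\bar p\in(1,p)$ such that
\[
 \bar s\bar p<n,\qquad q+1<\bar p^*:=\frac{n\bar p}{n-\bar s\bar p},\qquad
 m:=\bar p\Big(1+\frac{\bar s(q+1)}n\Big)>p .
\]
The second condition is equivalent to $m>q+1$. Let $\eps_o$ be the number provided by Theorem~\ref{thm:quant} for this $m$, decreased so that $\eps_o<\min\{s-\bar s,p-\bar p\}$. Then $u\in L^{\bar p}_\loc(0,T;W^{\bar s,\bar p}_\loc(\Omega))$ by H\"older's inequality. For every cube $P\Subset\Omega$,
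\[
 \int_P|u(t)|^m\dx\le\|u(t)\|_{L^{\bar p^*}(P)}^{\bar p}\bigg[\int_P|u(t)|^{q+1}\dx\bigg]^{\frac{\bar s\bar p}n}.
\]
By Lemma~\ref{lem:sob}, the right-hand side is locally integrable in time. Hence $u\in L^m_\loc(\Omega_T)$, and Theorem~\ref{thm:quant} applies on every cylinder $Q_{2R}\Subset\Omega_T$. Since $p_2\le m$, a finite covering completes the proof.\qed

\section{The supercritical range: Proof of Theorem \ref{thm:sharp}}

If $q+1>p_s^*$, a narrow peak may have small energy and yet a long intrinsic time. We construct an initial datum from such peaks and show that they survive. In this section $[v]:=[v]_{W^{s,p}(\R^n)}$, and $X$ is the space of all functions in $W^{s,p}(\R^n)\cap L^{q+1}(\R^n)$ that vanish outside $\Omega$. Constants depend on $n,s,p,q$.

\subsection{Existence}
For every $u_o\in X$ there is a weak solution with values in $X$ such that, for all $t\in(0,1)$,
\begin{equation}\label{apriori}
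 [u(t)]\le[u_o],\qquad \|u(t)\|_{L^{q+1}}\le\|u_o\|_{L^{q+1}},
\end{equation}
and, for all Lipschitz functions $\varphi$ with compact support in $\Omega$,
\begin{equation}\label{identity}
 \int\big[\beta(u(t))-\beta(u_o)\big]\varphi\dx=-\int_0^t\!\!\iint|D^su|^{p-2}D^su\,D^s\varphi\dw\,\mathrm dt' .
\end{equation}
This is known, see \cite{KMNY}, and we recall the short argument. For a step size $\tau>0$, start from $u_o$ and let $u_i$ minimize
\[
 X\ni v\mapsto\frac\tau p[v]^p+\int\mathfrak b[u_{i-1},v]\dx .
\]
Comparison with $v=u_{i-1}$ gives $[u_i]\le[u_{i-1}]$ and $\sum_i\int\mathfrak b[u_{i-1},u_i]\dx\le\frac\tau p[u_o]^p$. Testing the Euler--Lagrange equation with $u_i$ gives $\|u_i\|_{L^{q+1}}\le\|u_{i-1}\|_{L^{q+1}}$. By Lemma~\ref{lem:alg}, the functions $g_i:=|u_i|^{(q-1)/2}u_i$ satisfy $\|g_i-g_l\|_{L^2}^2\le c\tau|i-l|[u_o]^p$. They lie in a fixed compact subset of $L^1(\Omega)$, by the compact embedding of $X$ into $L^1(\Omega)$ and Vitali's theorem. By the Arzel\`a--Ascoli argument, their piecewise constant interpolants converge in $L^1(\Omega)$, uniformly in time, along a sequence $\tau\downarrow0$. After passing to a subsequence, the interpolants of $u_i$ converge almost everywhere to a function $u$. The fluxes are bounded in $L^{p/(p-1)}(\mathrm d\omega\,\mathrm dt)$ and converge almost everywhere, hence weakly. Passing to the limit yields \eqref{weak}, \eqref{apriori} and \eqref{identity}.

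\subsection{The initial datum}
Let $\rho_j:=2^{-j}$ and $\alpha:=2q+3$. We define amplitudes $A_j>0$ and volumes $v_j>0$ by
\begin{equation}\label{Av}
 A_j^{q+1}v_j=j^{-2(q+1)},\qquad A_j^p\,v_j\,\rho_j^{-sp}=j^{-\alpha p}.
\end{equation}
Then $v_j$ is the product of a fixed power of $j$ and $\rho_j^{d}$, where $d:=\frac{sp(q+1)}{q+1-p}$. We have $sp<d<n$, the second inequality being equivalent to $q+1>p_s^*$. Hence $l_j:=\lceil v_j^{1/n}/\rho_j\rceil$ satisfies $(l_j\rho_j)^n\approx v_j$ and $2\rho_j\le1/l_j$ for all $j\ge j_o$.

We divide $U:=(0,1)^n$ into $l_j^n$ congruent cells. Let $\psi_j$ be the sum of the functions $(1-|x-\bar x|/\rho_j)_+$ over the centers $\bar x$ of these cells, and let $E_j:=\{\psi_j>0\}$. Then $|E_j|\approx\int\psi_j^{q+1}\dx\approx v_j$. Since $|\psi_j(x)-\psi_j(y)|\le\min\{1,h/\rho_j\}$, we also have $[\psi_j]^p\le c\,v_j\rho_j^{-sp}$. By \eqref{Av},
\[
 \|A_j\psi_j\|_{L^{q+1}}\approx j^{-2},\qquad [A_j\psi_j]\le c\,j^{-\alpha}.
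\]
Thus $u_o:=\sum_{j\ge j_o}A_j\psi_j$ belongs to $X$. Let $u$ be the solution constructed above.

\subsection{Persistence of the peaks}
Fix $t\in(0,1)$. We use \eqref{identity} with $\varphi=A_j\psi_j$, together with \eqref{apriori} and $u_o\ge A_j\psi_j$. For large $j$ this yields
\[
 A_j\int_{E_j}|u(t)|^q\dx\ge\|A_j\psi_j\|_{L^{q+1}}^{q+1}-[u_o]^{p-1}[A_j\psi_j]\ge c^{-1}A_j^{q+1}v_j .
\]
If $c_2>0$ is small, the points where $|u(t)|\le c_2A_j$ account for at most a third of this lower bound. The points where $|u(t)|>j^\alpha A_j$ contribute at most $j^{-\alpha}\|u_o\|_{L^{q+1}}^{q+1}$, which for large $j$ is less than another third. Consequently, $|u(t)|>c_2A_j$ on a subset of $E_j$ of measure at least $c^{-1}j^{-\alpha q}v_j$. By \eqref{Av},
\begin{equation}\label{lower}
 \int_{E_j}|u(t)|^p\dx\ge c^{-1}j^{-\alpha(p+q)}\rho_j^{sp}.
\end{equation}

Suppose now that $u(t)\in W^{s',p}(U)$ for some $s'>s$. Decreasing $s'$, we may assume $s'p<d$. For each cell $P$, H\"older's inequality and Lemma~\ref{lem:sob} give
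\[
 \int_{E_j\cap P}|u(t)|^p\dx\le c\,\rho_j^{s'p}[u(t)]^p_{W^{s',p}(P)}+c\,v_j\int_P|u(t)|^p\dx,
\]
where $c$ now also depends on $s'$. Summing over the cells, we find that $\int_{E_j}|u(t)|^p\dx=O(\rho_j^{s'p})$ as $j\to\infty$. This contradicts \eqref{lower} and proves Theorem~\ref{thm:sharp}.\qed

\begin{thebibliography}{99}

\bibitem{AL} H.~W.~Alt and S.~Luckhaus, Quasilinear elliptic-parabolic differential equations, \emph{Math. Z.} 183 (1983), 311--341.

\bibitem{ABES} P.~Auscher, S.~Bortz, M.~Egert and O.~Saari, Nonlocal self-improving properties: a functional analytic approach, \emph{Tunis. J. Math.} 1 (2019), 151--183.

\bibitem{BR} R.~F.~Bass and H.~Ren, Meyers inequality and strong stability for stable-like operators, \emph{J. Funct. Anal.} 265 (2013), 28--48.

\bibitem{BDKS} V.~B\"ogelein, F.~Duzaar, J.~Kinnunen and C.~Scheven, Higher integrability for doubly nonlinear parabolic systems, \emph{J. Math. Pures Appl.} 143 (2020), 31--72.

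\bibitem{BDKoS} V.~B\"ogelein, F.~Duzaar, R.~Korte and C.~Scheven, The higher integrability of weak solutions of porous medium systems, \emph{Adv. Nonlinear Anal.} 8 (2019), 1004--1034.

\bibitem{BDS} V.~B\"ogelein, F.~Duzaar and C.~Scheven, Higher integrability for doubly nonlinear parabolic systems, \emph{Partial Differ. Equ. Appl.} 3 (2022), Paper No.~74.

\bibitem{BLS} L.~Brasco, E.~Lindgren and M.~Str\"omqvist, Continuity of solutions to a nonlinear fractional diffusion equation, \emph{J. Evol. Equ.} 21 (2021), 4319--4381.

\bibitem{DPV} E.~Di~Nezza, G.~Palatucci and E.~Valdinoci, Hitchhiker's guide to the fractional Sobolev spaces, \emph{Bull. Sci. Math.} 136 (2012), 521--573.

\bibitem{GS} U.~Gianazza and S.~Schwarzacher, Self-improving property of degenerate parabolic equations of porous medium-type, \emph{Amer. J. Math.} 141 (2019), 399--446.

\bibitem{GiSt} M.~Giaquinta and M.~Struwe, On the partial regularity of weak solutions of nonlinear parabolic systems, \emph{Math. Z.} 179 (1982), 437--451.

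\bibitem{Giusti} E.~Giusti, \emph{Direct Methods in the Calculus of Variations}, World Scientific, 2003.

\bibitem{IS} T.~Iwaniec and C.~Sbordone, Weak minima of variational integrals, \emph{J. Reine Angew. Math.} 454 (1994), 143--161.

\bibitem{KMNY} N.~Kato, M.~Misawa, K.~Nakamura and Y.~Yamaura, Existence for doubly nonlinear fractional $p$-Laplacian equations, \emph{Ann. Mat. Pura Appl.} 203 (2024).

\bibitem{KL1} J.~Kinnunen and J.~L.~Lewis, Higher integrability for parabolic systems of $p$-Laplacian type, \emph{Duke Math. J.} 102 (2000), 253--271.

\bibitem{KL2} J.~Kinnunen and J.~L.~Lewis, Very weak solutions of parabolic systems of $p$-Laplacian type, \emph{Ark. Mat.} 40 (2002), 105--132.

\bibitem{KMS} T.~Kuusi, G.~Mingione and Y.~Sire, Nonlocal self-improving properties, \emph{Anal. PDE} 8 (2015), 57--114.

\bibitem{LS} H.-S.~Lee and K.~Song, Self-improving properties for the fractional $p$-Laplacian via nonlinear commutators, arXiv:2606.26610.

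\bibitem{Liao} N.~Liao, H\"older regularity for parabolic fractional $p$-Laplacian, \emph{Calc. Var. Partial Differential Equations} 63 (2024), Paper No.~22.

\bibitem{MS} T.~Mengesha and A.~J.~Salgado, Self-improving properties for a class of elliptic and parabolic equations on bounded domains, arXiv:2606.06677.

\bibitem{ME} N.~G.~Meyers and A.~Elcrat, Some results on regularity for solutions of non-linear elliptic systems and quasi-regular functions, \emph{Duke Math. J.} 42 (1975), 121--136.

\bibitem{MSS} K.~Moring, L.~Sch\"atzler and C.~Scheven, Higher integrability for singular doubly nonlinear systems, arXiv:2312.04220.

\bibitem{Nakamura} K.~Nakamura, Gradient self-improvement for mixed local and nonlocal parabolic equations, arXiv:2609.13722.

\bibitem{Schikorra} A.~Schikorra, Nonlinear commutators for the fractional $p$-Laplacian and applications, \emph{Math. Ann.} 366 (2016), 695--720.

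\end{thebibliography}

\end{document}
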